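# Predictive model choice for arbitrary sequences: the minimax excess risk of selective learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choosing between forecasting methods by their performance on a validation set is usually justified by some form of stationarity. In selective learning nothing is assumed about the $n$ observations, but the analyst may decide when to commit to one of $m$ models, and for how long. Qiao and Valiant (2021) left open the optimal excess risk in this problem, even for two models. We determine its order for every $m$. For two models it is $1/\log n$. This rate is attained by a procedure that waits until one model wins by a margin, and calibrates the margin in a second round of validation. For three or more models the order is $\min\{1,(\log\log m+\log\log n)/\log n\}$. We also find the leading constant when $m\to\infty$, and for every $m$ when the test set is chosen in advance. As a further result, we show that a validation set no longer than the test set leads to the slower rate $\min\{1,\sqrt{\log m/\log n}\}$ whenever $m\ge\log n$.

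**Keywords:** model choice, validation, non-stationarity, selective learning, minimax rate.

**MSC2020 subject classifications:** Primary 62M20; secondary 62C20, 68Q32.

## 1 Introduction

Forecasters commonly choose between competing methods by trying them on the most recent observations and retaining the winner. Kley, Preuß and Fryzlewicz (2019) gave this practice a finite-sample guarantee, for the choice between a stationary and a locally stationary autoregressive forecast. They prefer the latter only if it wins by a margin $\delta$, and they use two validation sets to keep tuning apart from comparison. Under local stationarity, mixing, moment and separation conditions, their verdict carries over to the unobserved test set with high probability. In this paper we ask what remains of such a guarantee when nothing is assumed about the data.

If the test set is prescribed, nothing remains, because the ranking may reverse on the day of the choice. Matters are different if the analyst may select the test set. This is the *selective learning* problem of Qiao and Valiant (2019, 2021), which we now recall.

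A sequence $\ell_1,\dots,\ell_n\in[0,1]^m$ is fixed in advance and revealed one term at a time. Here $\ell_u(i)$ is the loss of model $i$ at time $u$. At some time $t\in\{0,\dots,n-1\}$, having seen $\ell_1,\dots,\ell_t$, a possibly randomised procedure must commit to a test set $I=\{t+1,\dots,t+w\}\subset\{1,\dots,n\}$ and to a model $i$. Writing $\bar\ell_I$ for the average over $I$, its *excess loss* is
$$\bar\ell_I(i)-\min_k\bar\ell_I(k).$$
Let $\mathcal R(m,n)$ be the minimax expected excess loss.

A procedure is *non-adaptive* if it draws $(t,w)$ independently of the data. It has *bounded recall* if, in addition, its choice of $i$ uses no losses other than $\ell_{t-w+1},\dots,\ell_t$. The corresponding minimax risks satisfy $\mathcal R\le\mathcal R^{\rm na}\le\mathcal R^{\rm br}$. All three are non-decreasing in $m$, since models may be duplicated. Throughout, logarithms are natural unless indicated, and
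$$\lambda:=\log\log m+\log\log n,\qquad K:=\lfloor\log_2n\rfloor .$$

The best earlier bounds that we know are those of Qiao and Valiant (2021, Theorems 1–4):

- They proved $\mathcal R^{\rm na}=O(\lambda/\log n)$.
- They proved a lower bound of order $\min\{1,\log\log m/\log n\}$ for $\mathcal R^{\rm na}$, and for $\mathcal R$ if $m\ge n^{\omega(\log\log n)}$.
- They placed $\mathcal R^{\rm br}$ between the orders $\min\{1,\log m/\log n\}$ and $\sqrt{\log m/\log n}$.

They posed the gap between the first two results as an open problem. They singled out $m=2$, where they had no lower bound for adaptive procedures and a gap of $\log\log n$ for non-adaptive ones.

Our work has two objectives:

- To construct, from a margin rule and a second round of validation, a procedure for two models with excess risk $O(1/\log n)$. This improves on the known rate, and on every non-adaptive procedure.
- To determine when such a gain is possible. It occurs for $m=2$ and for no larger $m$.

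The results are summarised below. Entries larger than one are to be read as order one, and the constants require $\log\log m=o(\log n)$.

| | $m=2$ | $m\ge3$ |
|---|---|---|
| $\mathcal R$ | order $1/\log n$ | order $\lambda/\log n$, with constant $1$ if $m\to\infty$ |
| $\mathcal R^{\rm na}$ | $\sim\frac12\log\log n/\log n$ | $\sim(1-1/m)\,\lambda/\log n$ |
| $\mathcal R^{\rm br}$ | | order $\sqrt{\log m/\log n}$ if $m\ge\log n$ |

We now turn to related work. Drucker (2013) and Qiao and Valiant (2019) showed that the *mean* of a bounded sequence over a selected window can be predicted with squared error of order $1/\log n$. Their argument is that squared differences between neighbouring dyadic averages telescope across scales. We use this identity too, but it does not suffice here, since the cost of a wrong choice is linear in the change of the mean. Their multi-scale random sequences, and those of Qiao and Valiant (2021), are also the precursors of our lower-bound constructions. Han, Huang and Wang (2024) choose validation windows adaptively under distribution shift. Unlike ours, their test period is prescribed, and their bounds depend on the amount of shift.

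Our procedure borrows three further devices. The weight update is that of Cesa-Bianchi, Mansour and Stoltz (2007). Starting a fresh copy of a rule at every time is familiar from adaptive regret (Hazan and Seshadhri, 2009). Committing with a probability that grows exponentially with past success goes back to Awerbuch, Azar, Fiat and Leighton (1996).

Section 2 gives a motivating example. Section 3 describes the procedure and states the main results. Section 4 treats bounded recall, and Section 5 concludes. All proofs are in Appendices A–C.

## 2 Motivating example

Cut time into stretches of length $L$. Independently and with probability $p$, each stretch is a *burst*, during which one of two models, chosen by a fair coin, has loss 0 and the other has loss 1. Outside bursts the models tie.

Suppose that the test set consists of $k\le1/(2p)$ whole stretches. It contains exactly one burst with probability at least $kp/2$. The analyst then backs the wrong model half of the time, at a cost of $1/k$. The expected excess loss is therefore at least $p/4$, whatever the value of $k$. Bursts that occupy a fraction $p$ of the time thus spoil test sets with lengths from $L$ up to $L/(2p)$.

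Heuristically, about $1/p$ such processes with different $L$ can be superimposed. Together they spoil all lengths up to about $(1/p)^{1/p}$. Equating this to $n$ suggests a risk of order $\log\log n/\log n$.

The calculation relies on the tie. An analyst who may wait until one model is clearly ahead is not affected by a short burst. With three models, however, a burst can demote one model and leave the other two level, so that a clear winner need never appear. The next section makes both observations precise.

## 3 When (not) to wait for a clear winner: the new model choice methodology

### 3.1 Description of the procedure for two models

Let $x_u:=\ell_u(2)-\ell_u(1)\in[-1,1]$. We identify model 1 with the sign $s=+1$ and model 2 with $s=-1$. Let $K\ge400$ and put $\varepsilon:=400/K$.

**Step 1.** For $j=0,\dots,K$, divide $\{1,\dots,2^K\}$ into $2^j$ consecutive *blocks of depth $j$*, all of equal length. The first half of a block of depth $j<K$ is its validation set, and the second half is its test set. Denote the averages of $x$ over these halves by $a$ and $b$.

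**Step 2.** A *rule* is a triple $(J,s,\delta)$. It consists of a block $J$ of depth less than $K$, a sign $s$, and a margin $\delta\in\{2^{-1},\dots,2^{-K}\}\cup\{-1\}$. The rule inspects $J$ and all later blocks of the same depth. At the midpoint of such a block it *proposes* model $s$ for the test set if
$$sa\ge\delta .$$
The excess loss of this proposal is $r:=\max\{-sb,0\}$. There are $N:=2(K+1)(2^K-1)$ rules.

**Step 3.** Give every rule the initial weight $\omega_0:=1/(KN)$. A proposal carries the weight that its rule has when the proposal is made. Once the corresponding test set has been observed, multiply the weight of the rule by
$$1+(\varepsilon-r)/2. \tag{1}$$

**Step 4.** Draw $U$ uniformly from $(0,1)$ at the outset. List the proposals of all rules chronologically, breaking ties in a fixed order. Commit to the first proposal at which the cumulative weight of the list reaches $U$.

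### 3.2 Comments on the procedure

**Step 2.** This is an additive version of the margin rule of Kley, Preuß and Fryzlewicz (2019). The margin converts a linear cost into a quadratic one. If $sa\ge\delta>0$ and $sb<0$, then $(a-b)^2\ge4|a||b|$. Every proposal with positive margin therefore satisfies
$$r\le\frac{(a-b)^2}{4\delta}. \tag{2}$$
The value $\delta=-1$ gives a rule that always proposes. It is needed when the two models are almost indistinguishable.

**Step 3.** Inequality (2) is useful only if the scale and the margin suit the data. They are calibrated in a second round of validation, in which each rule is judged on test sets that it had not seen when it made its proposals. The test sets of one rule are disjoint, so each update is complete before that rule proposes again.

**Step 4.** The weights do not depend on $U$. Lemma A.2 shows that, for large $n$, their total is at least one, so the procedure does commit.

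**Use with forecasts.** The two models may be any forecasting methods, refitted as the data arrive, provided that the loss is truncated and scaled to $[0,1]$. Random series are covered by conditioning on the series. A minimum test length $w_0$ can be enforced by first averaging the losses over groups of $w_0$ observations, which replaces $n$ by $\lfloor n/w_0\rfloor$.

### 3.3 Performance guarantee: two models

**Theorem 3.1.** *For all sufficiently large $n$ and every loss sequence, the procedure of Section 3.1 has expected excess loss at most $402/K$. Conversely, $\mathcal R(2,n)\ge c/\log n$ for an absolute constant $c>0$.*

By Markov's inequality, the chosen model trails the other by more than $\eta$ on the test set with probability at most $402/(\eta K)$. No assumption on the data is involved. We have not tried to optimise the constants, or the threshold on $n$.

### 3.4 Theoretical results for any number of models

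The first result shows that the gain from waiting disappears as soon as a third model is present.

**Theorem 3.2.** *There are absolute constants $c,C,n_0>0$ such that, for all $n\ge n_0$ and all $m\ge3$,*
$$c\min\Big\{1,\frac{\lambda}{\log n}\Big\}\le\mathcal R(m,n)\le\mathcal R^{\rm na}(m,n)\le C\min\Big\{1,\frac{\lambda}{\log n}\Big\}.$$

The upper bound here is that of Qiao and Valiant (2021). The second result identifies the leading constant.

**Theorem 3.3.** *Let $m=m_n\ge2$ satisfy $\log\log m=o(\log n)$. Then, as $n\to\infty$,*
$$\mathcal R^{\rm na}(m,n)=\Big(1-\frac1m+o(1)\Big)\frac{\log\log m+\log\log n}{\log n}.$$
*If also $m\to\infty$, however slowly, then $\mathcal R(m,n)=(1+o(1))\,\lambda/\log n$.*

The upper bound in Theorem 3.3 is attained by the hybrid exponential weights algorithm of Qiao and Valiant (2021), with a different tuning and analysis. Theorems 3.1 and 3.3 together show that $\mathcal R^{\rm na}(2,n)/\mathcal R(2,n)$ is of order $\log\log n$.

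## 4 Analysis of procedures with bounded recall

It is customary to make the validation set as long as the test set. Qiao and Valiant (2021, Theorem 3) proved that a procedure of this kind achieves excess risk $O(\sqrt{\log m/\log n})$. Their lower bound is the square of this rate. We show that the upper bound is the correct one.

**Theorem 4.1.** *There are absolute constants $c,C,n_0>0$ such that, for all $n\ge n_0$ and all $m\ge\log n$,*
$$c\min\Big\{1,\sqrt{\frac{\log m}{\log n}}\Big\}\le\mathcal R^{\rm br}(m,n)\le C\min\Big\{1,\sqrt{\frac{\log m}{\log n}}\Big\}.$$

For $m=\lceil\log n\rceil$, for example, Theorems 3.2 and 4.1 show that bounded recall raises the risk from order $\log\log n/\log n$ to the square root of that order.

## 5 Conclusion

We have determined the order of the minimax excess risk of selective learning for every number of models. For two models, a margin rule calibrated by a second round of validation is optimal in order, and no non-adaptive procedure is. For three or more models, waiting improves at most the constant. For a growing number of models it does not improve even that.

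We have not determined the constant in $\mathcal R(m,n)$ for fixed $m$, or the order of $\mathcal R^{\rm br}(m,n)$ for $m<\log n$.

## Appendix A: Proofs of the upper bounds

### A.1 Outlook

Lemma A.1 shows that every sequence contains a long run of blocks on which some rule performs well. Lemma A.2 shows that the weights detect such a rule at little cost. These give the upper bound of Theorem 3.1 in Section A.3. Section A.4 treats non-adaptive procedures.

### A.2 Two lemmas for the procedure

In this section and the next, $\Delta:=\lceil2\log_2K\rceil$, and $n$ is so large that $K\ge\max\{400,64\Delta^2\}$.

**Lemma A.1.** *For every loss sequence there are a rule and an integer $k\ge K^2$ with the following property. In the first $k$ blocks that it inspects, the rule makes at least $k/2$ proposals, and their excess losses sum to at most $64k/K$.*

**Proof.** Let $\mu_j$ be the largest absolute average of $x$ over a block of depth $j$. Then $0\le\mu_0\le\dots\le\mu_K\le1$. Put $\gamma:=4\Delta/K$. The interval $[0,K]$ contains $\lfloor K/(2\Delta)\rfloor\ge1/\gamma$ consecutive steps of length $2\Delta$. Hence there is $j\le K-2\Delta$ with $\sqrt{\mu_{j+2\Delta}}-\sqrt{\mu_j}\le\gamma$. With $\mu:=\mu_{j+2\Delta}$, this gives
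$$\mu-\mu_j\le2\gamma\sqrt\mu. \tag{3}$$
Let $J^*$ be a block of depth $j$ that attains $\mu_j$. By symmetry we may assume that its average is $+\mu_j$, and we take $s=+1$.

We shall choose a margin $\delta$ and an integer $i\in[\Delta,2\Delta-1]$. The rule then starts at the first sub-block of $J^*$ of depth $j+i$, and $k:=2^i\ge K^2$. Its first $k$ blocks partition $J^*$, and in each of them $|a|,|b|\le\mu$.

*Case 1: $\mu<256\gamma^2$.* Take $i=\Delta$ and $\delta=-1$. All $k$ blocks yield proposals. Each has $r\le\mu\le4096\Delta^2/K^2\le64/K$.

*Case 2: $\mu\ge256\gamma^2$.* The set of margins contains some $\delta\in(\mu/4,\mu/2]$. Let $v_i$ be the mean of the squared block averages over the sub-blocks of $J^*$ of depth $j+i$. Then $v_{i+1}-v_i$ is the mean of $(a-b)^2/4$ over those sub-blocks. By (3),
$$v_{2\Delta}-v_0\le\mu^2-\mu_j^2\le4\gamma\mu^{3/2}\le4\gamma\mu .$$
Hence, for some $i\in[\Delta,2\Delta-1]$, the mean of $(a-b)^2$ is at most $16\gamma\mu/\Delta=64\mu/K$. Since $4\delta>\mu$, inequality (2) bounds the sum of the excess losses by $64k/K$.

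It remains to count the proposals. Both $\mu-a$ and $\mu-b$ are non-negative. The mean of their sum is
$$2(\mu-\mu_j)\le4\gamma\sqrt\mu\le\mu/4 .$$
By Markov's inequality, at least half of the $k$ blocks have $\mu-a\le\mu/2$, and hence $a\ge\delta$. ∎

**Lemma A.2.** *Let $\omega_q$ and $r_q$ be the weight and the excess loss of the $q$th proposal in the list of Step 4, for $q\ge1$. Then:*

*(i) for every initial segment of the list, $\sum_q\omega_q(r_q-\varepsilon)\le2/K$;*

*(ii) the total weight of the list is at least one.*

**Proof.** Consider the first few proposals of a single rule. By (1), the weight of the rule after their updates is
$$\omega_0+\tfrac12\sum\omega_q(\varepsilon-r_q), \tag{4}$$
where the sum runs over those proposals. This weight is positive, so $\sum\omega_q(r_q-\varepsilon)\le2\omega_0$. Summing over the $N$ rules proves (i).

For (ii), we use $\log(1+z)\ge z-z^2$ for $z\ge-1/2$, together with $(\varepsilon-r)^2\le\varepsilon+r$. These give
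$$\log\{1+(\varepsilon-r)/2\}\ge(\varepsilon-3r)/4 .$$
For the rule of Lemma A.1, the logarithm of the weight therefore increases over the first $k$ blocks by at least
$$\frac14\Big(\frac k2\cdot\frac{400}K-\frac{192k}K\Big)=\frac{2k}K\ge2K .$$
Its weight thus reaches $e^{2K}/(KN)\ge2$. By (4), that weight is at most $1+\frac12\sum\omega_q$. Hence $\sum\omega_q\ge2$. ∎

### A.3 Proof of the upper bound in Theorem 3.1

Let $\Omega_q:=\omega_1+\dots+\omega_q$, with $\Omega_0:=0$, and let $\rho(y):=r_q$ for $y\in(\Omega_{q-1},\Omega_q]$. By Lemma A.2(ii), $\rho$ is defined on $(0,1]$. The excess loss of the procedure is $\rho(U)$.

The function $y\mapsto\int_0^y(\rho-\varepsilon)$ is linear between consecutive points $\Omega_q$. At those points it is at most $2/K$, by Lemma A.2(i). Its value at $y=1$ is therefore at most $2/K$, and so
$$\mathbb E\rho(U)\le\varepsilon+2/K=402/K. \qquad∎$$

### A.4 Proof of the upper bounds in Theorems 3.2 and 3.3

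We use the following result of Freund and Schapire (1997, Theorem 2). Let $y_1,\dots,y_T\in[0,1]^m$ and $\eta>0$. Let $\mathbf p_k$ be the probability vector with $\mathbf p_k(i)\propto\exp\{-\eta\sum_{k'<k}y_{k'}(i)\}$. Then
$$\sum_{k=1}^T\langle\mathbf p_k,y_k\rangle\le\frac{\eta\min_i\sum_ky_k(i)+\log m}{1-e^{-\eta}}\le(1+\eta)\Big(\min_i\sum_ky_k(i)+\frac{\log m}\eta\Big). \tag{5}$$

In this section, put $\Delta:=\lceil\log_2(K\log m)\rceil$, $T:=2^\Delta$ and $\eta:=\Delta^{-1/2}$. Suppose first that $\Delta\le K/2$.

Draw $j$ uniformly from $\{0,\dots,K-\Delta\}$, and draw a block of depth $j$ uniformly. Let $I_1,\dots,I_T$ be its sub-blocks of depth $j+\Delta$, and set
$$y_k(i):=\bar\ell_{I_k}(i)-\min_{i'}\bar\ell_{I_k}(i').$$
Draw $k$ uniformly from $\{1,\dots,T\}$. Commit to the test set $I_k$ and to a model drawn from $\mathbf p_k$. This procedure is non-adaptive.

Let $V_j$ be the mean of $\min_i\bar\ell_J(i)$ over the blocks $J$ of depth $j$. The sequence $V_j$ is non-increasing. Bounding the minimum in $V_0$ by the average over the models gives $V_0-V_K\le1-1/m$.

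Given $j$, the expectation of $T^{-1}\min_i\sum_ky_k(i)$ is $V_j-V_{j+\Delta}$. The sum of these differences over $j$ is at most $\Delta(V_0-V_K)$. By (5) and $T\ge K\log m$,
$$\mathcal R^{\rm na}(m,n)\le(1+\Delta^{-1/2})\Big\{\Big(1-\frac1m\Big)\frac{\Delta}{K-\Delta+1}+\frac{\sqrt\Delta}K\Big\}.$$
Since $\Delta=\lambda/\log2+O(1)$ and $K=\log n/\log2+O(1)$, both upper bounds follow. If $\Delta>K/2$, the trivial bound $1$ suffices for Theorem 3.2. ∎

## Appendix B: Proofs of the lower bounds in Section 3

### B.1 Outlook

It suffices to construct a random loss sequence on which every procedure of the relevant class has large expected excess loss. We use a single construction, a superposition of Markov chains that evolve at different speeds. Lemma B.1 reduces the analysis to the slow chains. Sections B.3–B.6 apply it with four choices of parameters, and Section B.7 assembles the results.

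### B.2 A layered process

We are given a finite set of *marks*, each with a loss vector in $\{0,1\}^m$. The set is *balanced*: the expected loss under a uniformly drawn mark is the same for all models. There is also a *blank* symbol, under which every model has loss 1.

There are $H$ independent layers, indexed by $h=0,\dots,H-1$. Layer $h$ has a density $p_h\in(0,1)$ and a time scale $\tau_h=\tau_0B^h$, where $\tau_0\in\{1,2\}$ and $B\ge2$ is an integer. Let $\nu_h$ be the law that gives a uniform mark with probability $p_h$, and a blank otherwise.

At time 0 the value of layer $h$ is drawn from $\nu_h$. At each later time the layer *renews* with probability $1/\tau_h$, which means that its value is redrawn from $\nu_h$. Otherwise it keeps its value. The layers are therefore stationary.

The loss vector $\ell_u$ is that of the first non-blank layer at time $u$, or that of the blank if there is none. The layers are read either in the order $0,1,2,\dots$ (*fast first*) or in the reverse order (*slow first*). Let $\ell^{(h)}$ be the loss sequence obtained in the same way from the layers $h,\dots,H-1$ alone.

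Let $\mathcal F_t$ be generated by all layers up to time $t$ and by the procedure's own randomness. The event that the procedure commits at time $t$ to the length $w$ and the model $i$ belongs to $\mathcal F_t$. For fixed $(t,w,i)$, put
$$D^{(h)}:=\max_k\sum_{u=t+1}^{t+w}\{\ell^{(h)}_u(i)-\ell^{(h)}_u(k)\}\ge0 .$$
The excess loss is $D^{(0)}/w$. Define
$$\kappa_h:=2\sum_{g<h}\tau_g\le\frac{4\tau_h}B .$$
Let $\pi_h:=\prod_{g<h}(1-p_g)$ in the fast-first order, and $\pi_h:=1$ in the slow-first order.

**Lemma B.1.** *For all $t,w,i$ and $h$,*
$$\mathbb E[D^{(0)}\mid\mathcal F_t]\ge\mathbb E\big[(\pi_hD^{(h)}-\kappa_h)_+\mid\mathcal F_t\big].$$

**Proof.** Let $\mathcal G$ be generated by $\mathcal F_t$ and the entire paths of the layers $g\ge h$. Let $k$ be a $\mathcal G$-measurable maximiser in $D^{(h)}$, and fix $u=t+v$ with $v\ge1$.

Suppose first that, given $\mathcal G$, the layers $g<h$ at time $u$ had the law $\bigotimes_{g<h}\nu_g$. Whenever one of them determines $\ell_u$, its mark is uniform and contributes nothing to the expected difference between two models. The expectation of $\ell_u(i)-\ell_u(k)$ would then be $\pi_h\{\ell_u^{(h)}(i)-\ell_u^{(h)}(k)\}$, in either order of reading.

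The actual conditional law differs from this product law by at most $\sum_{g<h}(1-1/\tau_g)^v$ in total variation, because a layer that has renewed since $t$ has law $\nu_g$. Loss differences lie in $[-1,1]$. Summing over $v$ therefore gives
$$\mathbb E[D^{(0)}\mid\mathcal G]\ge\pi_hD^{(h)}-\kappa_h .$$
The left-hand side is also non-negative, which proves the lemma. ∎

In what follows, probabilities are conditional on $\mathcal F_t$ unless stated otherwise. We use the inequality $(1-1/\tau)^w\ge4^{-w/\tau}$, valid for $\tau\ge2$.

### B.3 Two models

**Lemma B.2.** *For $n\ge2$, $\mathcal R(2,n)\ge c/\log n$.*

**Proof.** Each of two marks names a *loser*, which has loss 1 while the other model has loss 0. Read fast first, with
$$\tau_0=2,\qquad B=64,\qquad H=\lfloor\log_Bn\rfloor+1,\qquad p_h=p:=1/(2H).$$
Then $\pi_h\ge1/2$. Given $w$, choose $h$ with $B^h\le w<B^{h+1}$. Thus $1/2\le w/\tau_h<32$ and $\kappa_h\le w/8$.

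Consider the event that layer $h$ renews exactly once in the test set, does so at one of the first $\lceil w/4\rceil$ times, and draws the mark $i$. Its probability is at least
$$\frac w4\cdot\frac p{2\tau_h}\cdot4^{-w/\tau_h}\ge\frac{4^{-32}}{16}\,p .$$
On this event, fewer than $w/4$ times of the test set precede the renewal, so $D^{(h)}\ge w/2$. Hence $\pi_hD^{(h)}-\kappa_h\ge w/8$. By Lemma B.1, the expected excess loss is at least $4^{-32}p/128$. ∎

### B.4 Three models

**Lemma B.3.** *For all large $n$, $\mathcal R(3,n)\ge c\log\log n/\log n$.*

**Proof.** Each of three marks names a loser, which has loss 1 while the other two models have loss 0. Read fast first, with
$$\tau_0=1,\qquad B=\lceil\sqrt{\log n}\rceil,\qquad H=\lfloor\log_Bn\rfloor+1,\qquad p_h=p:=1/(2H).$$
For large $n$ we have $64\le B\le H\le3\log n/\log\log n$. Given $w$, choose $h$ with $B^h\le w<B^{h+1}$, and write $\tau:=\tau_h$. Then $\pi_h\ge1/2$, $\kappa_h\le\tau/16$ and $pw/\tau\le1/2$.

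At time $t$, the first non-blank layer above $h$, if there is one, names a loser. Choose a model $k$ that differs both from this loser and from $i$. This is where the third model is needed.

Let $E$ be the event that no layer above $h$ renews in the test set. Then
$$\mathbb P(E)\ge\prod_{g>h}4^{-w/B^g}\ge1/16 .$$

For $1\le v\le\lceil w/2\rceil$, let $A_v$ be the event that layer $h$ satisfies the following three conditions.

1. It renews to the mark $i$ at time $t+v$, and has no other non-blank renewal in the test set.
2. It does not renew at the $\lceil\tau/2\rceil-1$ times that follow $t+v$. These times lie in the test set, because $\tau\le w$.
3. It renews at least once in the first $\lceil\tau/4\rceil$ times of the test set.

Condition 1 has probability
$$\frac p{3\tau}\Big(1-\frac p\tau\Big)^{w-1}\ge\frac p{6\tau}.$$
Given condition 1, blank renewals occur independently at the other times, each with probability $(1-p)/(\tau-p)\in[1/(2\tau),1/\tau]$. Condition 2 then has probability at least $1/2$. Condition 3 is automatic if $v\le\lceil\tau/4\rceil$. Otherwise it concerns only times before $t+v$, and has probability at least $1-e^{-1/8}>1/9$.

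The events $A_v$ are disjoint, and independent of $E$. Hence
$$\mathbb P\Big(E\cap\bigcup_vA_v\Big)\ge\frac1{16}\cdot\frac{pw}{216\,\tau}.$$

On this event, model $k$ can be the loser in $\ell^{(h)}$ only before the first renewal of layer $h$, that is, at fewer than $\tau/4$ times. Model $i$ is the loser at $\tau/2$ times or more. Thus $D^{(h)}\ge\tau/4$, and $\pi_hD^{(h)}-\kappa_h\ge\tau/16$. By Lemma B.1, the expected excess loss is at least $p/(256\cdot216)$. ∎

### B.5 Many models

In this section and the next, $Q\ge10$ is a fixed integer, $\tau_0=1$, and $B^H\ge n$. Given $w$, we let $h$ be the smallest non-negative integer with $w<QB^{h+1}$. Then $h\le H-1$, and either $h=0$ or $\tau_h\le w/Q$. In both cases
$$\sum_{v=1}^w\{1-(1-1/\tau_h)^v\}\ge w-(\tau_h-1)\ge w(1-1/Q). \tag{6}$$
We also write $H':=(1+1/Q)H$.

**Lemma B.4.** *There is $n_0(Q)$ such that, for all $n\ge n_0(Q)$ and all $m\ge Q^{Q^3}$,*
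$$\mathcal R(m,n)\ge\frac{1-9/Q}{\lceil(1+1/Q)\log n/\lambda\rceil}.$$

**Proof.** Let $d:=\lfloor\log m/\log Q\rfloor\ge Q^3$. It suffices to use the $Q^d\le m$ models $i=(i_1,\dots,i_d)\in\{1,\dots,Q\}^d$. A mark is a pair $(c,z)$ consisting of a coordinate $c\in\{1,\dots,d\}$ and a value $z\in\{1,\dots,Q\}$. Under this mark, model $i$ has loss $\mathbf 1\{i_c\ne z\}$. This set of marks is balanced.

Read fast first, with
$$H=\lceil(1+1/Q)\log n/\lambda\rceil,\qquad B=\lfloor dH/Q^3\rfloor\ge H,\qquad p_h=\frac1{H'-h}.$$
Then $p_h\le Q/H$ and $\pi_hp_h=1/H'$. Since $\log m\cdot\log n=e^\lambda$, we have
$$B\ge\frac{e^\lambda}{4Q^3\lambda\log Q}.$$
For $n\ge n_0(Q)$ it follows that $\log B\ge\lambda/(1+1/Q)$. Hence $B\ge2$ and $B^H\ge n$. Our choice of $h$ also gives $\kappa_h/w\le4/(QH)$.

Consider a non-blank renewal of layer $h$ in the test set, with mark $(c,z)$. Its *rivals* are the following marks:

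- the value of layer $h$ at time $t$;
- the marks drawn at the other renewals of layer $h$ in the test set;
- the first non-blank value of the layers above $h$, taken at time $t$ and at each renewal time of these layers in the test set.

The rivals include every other mark that determines $\ell^{(h)}$ somewhere in the test set. Call the renewal *isolated* if no rival has coordinate $c$.

Define a model $k$ by setting $k_c=z$ for each isolated renewal $(c,z)$, and $k_c=i_c$ in all remaining coordinates. Then $\ell^{(h)}_u(i)-\ell^{(h)}_u(k)$ equals 1 if layer $h$ at time $u$ carries the mark of an isolated renewal with $z\ne i_c$. At all other times of the test set it equals 0.

Fix $u=t+v$. With probability $\{1-(1-1/\tau_h)^v\}p_h$, the last renewal of layer $h$ up to time $u$ lies in the test set and is non-blank. Condition on this event and on the time of that renewal. Its mark is then uniform and independent of its rivals. The expected number of rivals is at most
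$$2+\frac{wp_h}{\tau_h}+w\sum_{g>h}B^{-g}\le2+\frac{Q^2B}H+2Q\le\frac{2d}Q .$$
With conditional probability at least $(1-2/Q)(1-1/Q)$, the renewal is therefore isolated and has $z\ne i_c$.

Summing over $v$ and using (6), we obtain $\mathbb ED^{(h)}\ge wp_h(1-4/Q)$. By Lemma B.1, the expected excess loss is at least
$$\frac{1-4/Q}{H'}-\frac4{QH}\ge\frac{1-9/Q}H. \qquad∎$$

### B.6 Non-adaptive procedures

**Lemma B.5.** *There is $n_0(Q)$ such that, for all $n\ge n_0(Q)$ and all $m\ge2$,*
$$\mathcal R^{\rm na}(m,n)\ge\Big(1-\frac1m\Big)\frac{1-6/Q}{\lceil(1+1/Q)\log n/\log\log n\rceil}.$$

**Proof.** Each of $m$ marks names a *winner*, which has loss 0 while all other models have loss 1. Read slow first, with
$$H=\lceil(1+1/Q)\log n/\log\log n\rceil,\qquad B=\lfloor H/Q^3\rfloor,\qquad p_h=\frac1{H'-H+1+h}.$$
Then $p_h\le Q/H$ and $p_h\prod_{g>h}(1-p_g)=1/H'$. For $n\ge n_0(Q)$ we have $B^H\ge n$, $B\ge4Q$ and $p_h\le1/Q$.

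The pair $(t,w)$ is independent of the layers, so we may treat it as fixed. Let $Z\in\mathcal F_t$ be the event that all layers $g\ge h$ are blank at time $t$. By stationarity, its unconditional probability is $(1-p_h)\prod_{g>h}(1-p_g)$.

For $1\le v\le w$, let $A_v$ be the event that the layers $g\ge h$ have exactly one non-blank renewal in the test set, that it occurs in layer $h$ at time $t+v$, and that its mark differs from $i$. These events are disjoint. They have a common conditional probability $\alpha$, which satisfies
$$\alpha\ge\Big(1-\frac1m\Big)\frac{p_h}{\tau_h}\Big(1-w\sum_{g\ge h}\frac{p_g}{\tau_g}\Big)\ge\Big(1-\frac1m\Big)\frac{p_h}{\tau_h}\Big(1-\frac2Q\Big).$$

On $Z\cap A_v$, the quantity $D^{(h)}$ equals the number of times in the test set at which layer $h$ carries the new mark. Given $A_v$, that mark is erased at each later time with probability at most $1/\tau_h$. The conditional mean of $D^{(h)}$ is therefore at least $\tau_h\{1-(1-1/\tau_h)^{w-v+1}\}$.

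On $Z$, Lemma B.1 and (6) now give
$$\mathbb E[D^{(0)}\mid\mathcal F_t]\ge\alpha\{\tau_hw(1-1/Q)-w\kappa_h\}\ge\alpha\tau_hw(1-2/Q).$$
Dividing by $w$ and multiplying by the probability of $Z$, we find that the expected excess loss is at least
$$\Big(1-\frac1m\Big)\frac{(1-2/Q)^2(1-1/Q)}{H'}\ge\Big(1-\frac1m\Big)\frac{1-6/Q}H. \qquad∎$$

### B.7 Completion of the proofs of Theorems 3.1–3.3

The lower bound in Theorem 3.1 is Lemma B.2.

For Theorem 3.2, apply Lemma B.4 with $Q=10$ if $m\ge10^{1000}$. For smaller $m\ge3$ we have $\lambda\le2\log\log n$ for large $n$, and Lemma B.3 applies by monotonicity in $m$.

For Theorem 3.3, fix $Q$ and note that $\log n/\lambda\to\infty$. For those $n$ with $m\ge Q^{Q^3}$, apply Lemma B.4. For the remaining $n$ we have $\lambda\sim\log\log n$, and we apply Lemma B.5. If $m\to\infty$, only the first case occurs for large $n$. Letting $Q\to\infty$ gives both lower bounds. ∎

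## Appendix C: Proof of Theorem 4.1

### C.1 Outlook

The upper bound is the result of Qiao and Valiant (2021) quoted in Section 4. For the lower bound we divide the models into $G$ groups, each of which is best over its own range of test lengths. Choosing the wrong group costs order $1/G$ or more. Within the right group, bounded recall prevents the best model from being identified.

### C.2 A lower bound with free parameters

**Lemma C.1.** *Let $G,d\ge1$ and $L\ge2$ be integers with $GL>K$ and $G2^d\le m$. Then $\mathcal R^{\rm br}(m,n)\ge c\min\{1/G,d/L\}$ for an absolute constant $c>0$.*

**Proof.** A *wave of half-period $\tau$* is a periodic sequence on $\mathbb Z$ that is active for $\tau$ times and then inactive for $\tau$ times. Its phase is uniformly distributed.

The models are the pairs $(g,y)$ with $g\in\{1,\dots,G\}$ and $y\in\{0,1\}^d$. Group $g$ is equipped with the following independent random objects:

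- a *switch*, which is a wave of half-period $2^{gL+1}$;
- a uniformly distributed *target* in $\{0,1\}^d$;
- for each coordinate, a *schedule*. With probability $1/2$ the schedule is never active. Otherwise it is a wave of half-period $2^{j+2}$, with $j$ uniform on $\{(g-1)L,\dots,gL-1\}$.

Different groups are independent. At time $u$, model $(g,y)$ has loss $g/(6G)$ if the switch of its group is active and $y$ agrees with the target in every coordinate whose schedule is active. Otherwise it has loss 1.

Treat $(t,w)$ as fixed. Since $w<2^{K+1}\le2^{GL}$, there is a group $g$ with $2^{(g-1)L}\le w<2^{gL}$.

*Models outside group $g$.* Let $E$ be the event that switch $g$ is active throughout the test set and, if $g\ge2$, that switch $g-1$ is inactive for at least a third of it. The first requirement has probability at least $1/4$, because the half-period exceeds $2w$. So has the second, because the inactive fraction lies in $[0,1]$ and has mean $1/2$. Hence $\mathbb P(E)\ge1/16$.

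Every switch with index at most $g-2$ has half-period at most $w/2$. It is therefore always inactive for at least a third of the test set.

On $E$, the target of group $g$ has average loss $g/(6G)\le1/6$. Every model of a lower group then has excess loss at least $1/6$. Every model of a higher group has excess loss at least $1/(6G)$.

*Models in group $g$.* Let $F$ be the set of coordinates of group $g$ whose schedules are inactive throughout $\{t-w+1,\dots,t\}$. Then $|F|\ge d/2$ with probability at least $1/2$, independently of $E$.

Let $\mathcal H$ be generated by the procedure's randomness, all switches, all other groups, the set $F$, and the schedules and target bits of the coordinates outside $F$. By bounded recall, the chosen model is $\mathcal H$-measurable. Given $\mathcal H$, the coordinates in $F$ are independent, and their target bits are uniform and independent of their schedules.

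For a given coordinate, consider the event that its schedule is a wave with $j=\lfloor\log_2w\rfloor$ and that an active period begins at one of the first $\lceil w/2\rceil$ times of the test set. The half-period then lies in $(2w,4w]$. The event therefore has probability at least
$$\frac1{2L}\cdot\frac{w/2}{8w}=\frac1{32L},$$
and it implies that the coordinate belongs to $F$. Conditioning on membership of $F$ can only increase its probability.

Now suppose that the chosen model lies in group $g$. Each coordinate of $F$ independently has conditional probability at least $1/(64L)$ that this event occurs and that the model disagrees with the target in that coordinate. When this happens, the model has loss 1 on at least half of the test set. On $E$, its excess loss is then at least $1/3$.

Combining the two cases on the event $E\cap\{|F|\ge d/2\}\in\mathcal H$, we obtain
$$\mathcal R^{\rm br}(m,n)\ge\frac1{32}\min\Big\{\frac1{6G},\ \frac13\big(1-e^{-d/(128L)}\big)\Big\},$$
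which implies the lemma. ∎

### C.3 Choice of the parameters

Let $m\ge\log n$, with $n$ large, and put
$$d:=\lfloor\tfrac14\log_2m\rfloor\ge1,\qquad G:=\lceil\sqrt{K/d}\,\rceil,\qquad L:=\lceil(K+1)/G\rceil .$$
Then $G\le\lceil\sqrt K\rceil\le m^{3/4}$, so $G2^d\le m$. Also $GL>K$ and $2\le L\le3K/G$. Consequently
$$\frac1G\ge\frac12\min\Big\{1,\sqrt{\frac dK}\Big\},\qquad\frac dL\ge\frac13\sqrt{\frac dK}.$$
Lemma C.1 now gives the lower bound of Theorem 4.1. ∎
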